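\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Vortex condensation is a first-order phase transition throughout the type-I regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 2D lattice Abelian Higgs model has a first-order vortex condensation transition for every type-I coupling $\kappa<1$, with all thermal fluctuations included. The transition occurs on a line $H_*(T)$ in the plane of applied field and temperature, which we construct at low $T$ on any sufficiently fine lattice. We determine the jump of the gauge invariant vortex density, the initial slope of the line and the latent heat. In zero applied field, at fixed net topological charge, the vortices collect into macroscopic normal domains. The threshold is sharp: for $\kappa\ge1$ neither pure phase occurs near the thermodynamic critical field. The proof uses a Bogomolny inequality for a single plaquette and an induction over length scales. It requires neither a large gauge coupling nor a dilute vortex gas.
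\end{abstract}

\maketitle

Vortices give a concrete picture of how a superconductor or a superfluid loses its order. For the XY model in two dimensions (2D) this picture led first to a prediction and later to a theorem \cite{KT}. The situation is less settled when the vortices attract each other, as they do in a type-I superconductor.

Bettencourt and Stephens \cite{BS} proposed that the first-order transition of the type-I 2D Abelian Higgs model is the collapse of an attractive vortex gas, and that this mechanism operates at arbitrarily weak type-I. Their evidence was a superposition ansatz, a virial estimate and a simulation at one coupling, $\kappa\simeq0.2$.

In this letter we prove that vortex condensation is a first-order transition of the full lattice field theory for every $\kappa<1$. We supply the vortices through an applied field, which is their chemical potential, or through a net topological charge. This brings the transition to low temperature, where it can be controlled. The neutral ensemble in zero field, which is the case simulated in \cite{BS}, is discussed at the end.

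The static energy density in an applied field $H$ is
\begin{equation}
\tfrac12B^2-HB+\tfrac12|(\nabla+ieA)\phi|^2+\tfrac{\lambda}{8}(|\phi|^2-v^2)^2 .
\end{equation}
The masses are $m_S=\sqrt\lambda\,v$ and $m_G=ev$. Type-I means $\kappa=m_S/m_G<1$, and the thermodynamic critical field is $H_c=\sqrt\lambda\,v^2/2$.

The fluctuation argument for a first-order transition \cite{HLM} is controlled only for $\kappa\ll1$. A discontinuity at $H_c$ is classical in mean field theory \cite{GL}, and energy minimizers have been studied rigorously by means of the Bogomolny identity \cite{Bog,COS}. With fluctuations included, the discontinuity and the coalescence of flux were seen in 3D simulations at small $\kappa$ \cite{KLNRR}. The 2D measure has been constructed in the continuum \cite{BFS}. We know of no earlier proof of the transition at $T>0$ that covers the type-I range.

We work on an $N\times N$ torus of spacing $a$, with $N$ a power of two, and use only gauge invariant variables \cite{KKLPR}. These are $r_x=|\phi_x|/v$ on sites, the covariant phase difference $\alpha_{xy}=-\alpha_{yx}\in[-\pi,\pi]$ on links, and the vortex number $n_p\in\mathbb Z$ on plaquettes. The flux is $F_p=ea^2B_p=\sum_{\partial p}\alpha+2\pi n_p$. With $m=m_Ga$ and $h=ea^2H_c=\kappa m^2/2$, the non-compact lattice energy is
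\begin{equation}
E=\frac{v^2}{2}\Big[\sum_{\langle xy\rangle}|r_ye^{i\alpha_{xy}}-r_x|^2+\frac1{m^2}\sum_pF_p^2+\frac{h^2}{m^2}\sum_x(r_x^2-1)^2\Big]-\frac{2\pi H}{e}\sum_pn_p .
\end{equation}
Averages $\langle\cdot\rangle$ use the weight $e^{-E/T}\prod r\,dr\prod d\alpha$, summed over all $n_p$. The vortex density is $\rho=\langle n_p\rangle=\langle F_p\rangle/2\pi$, and we put $\rho_c=h/2\pi$.

Label the normal state by $\sigma=0$ and the superconducting state by $\sigma=1$. Their fluxes are $f_0=h$ and $f_1=0$. The distances of a plaquette from the two states are
\begin{equation}
d_0(p)=\sum_{x\in p}(r_x^2+r_x^4)+(F_p-h)^2,\qquad
d_1(p)=\sum_{x\in p}(r_x^2-1)^2+\sum_{\partial p}\alpha^2+F_p^2 .
\label{dist}
\end{equation}
A square of $L\times L$ sites is {\em $\sigma$-pure} if $d_\sigma$, summed over its plaquettes, is at most $\eta L^2$. It is {\em mixed} if it is pure for neither $\sigma$. Here and below
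\begin{equation}
\beta=v^2/2T,\qquad \ell=\lceil\ln^2\beta\rceil,\qquad\theta=\ell/\beta,\qquad\eta=\ell^4/\beta .
\end{equation}
Finally, let $-\Delta_h$ be the lattice Laplacian with flux $h$ per plaquette, let ${\rm tr}$ be the trace per site, and put $\hat k^2=4-2\cos k_1-2\cos k_2$. Define
\begin{equation}
s=I_1-I_0,\qquad I_1=\frac12\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\ln[(\hat k^2+m^2)(\hat k^2+\kappa^2m^2)],\qquad I_0={\rm tr}\ln(-\Delta_h-\kappa h).
\end{equation}

{\bf Theorem.} {\em Let $0<\kappa<1$ and let the lattice spacing satisfy}
\begin{equation}
(m_Sa)^2<1-\kappa,\qquad m_Sm_Ga^2\le1/6 .
\label{cond}
\end{equation}
{\em Then i)--iii) hold for all sufficiently small $T>0$, where $o(1)$ refers to $T\to0$.}

{\em i) There is a field $H_*(T)$ at which the infinite volume free energy is not differentiable. For $H$ slightly below $H_*$ one has $\limsup_N\langle d_1\rangle=o(1)$, and for $H$ slightly above it $\limsup_N\langle d_0\rangle=o(1)$. Thus $\rho$ jumps from $o(1)$ to $\rho_c+o(1)$, and $\langle|\phi|^2\rangle$ jumps from $v^2+o(1)$ to $o(1)$.}

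{\em ii) The constant $s$ is positive and $H_*(T)=H_c-(s+o(1))\,T/(a^2H_c)$. The transition is also first order in $T$ at fixed $H$, with latent heat $(s+o(1))\,T$ per site.}

{\em iii) Fix $\delta>0$ before choosing $T$. Let $H=0$, and fix the net charge $\sum n_p=\rho N^2$ with $\delta\le\rho/\rho_c\le1-\delta$. For large $N$, a square whose side is any power of two between $4$ and $NT/v^2$ is $0$-pure with probability $\rho/\rho_c+o(1)$ and $1$-pure with probability $1-\rho/\rho_c+o(1)$, uniformly in the side.}

{\em iv) If instead $\kappa\ge1$, then for every $a$ there is $c>0$ such that $\langle\min(d_0,d_1)\rangle\ge c$ whenever $T<c$, $|H-H_c|<c$ and $N$ is large.}

Condition (\ref{cond}) holds for the lattice of \cite{BS}, where $e=1.5$, $\lambda=0.1$, $v=1$ and $a=0.5$. Since $n_p^2$ is bounded by a multiple of $d_1(p)$, the total density of vortices and antivortices jumps as well. The squares in iii) can be a fixed fraction of the system, so the vortex clusters are macroscopic.

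The field term is odd under reflections, so the usual reflection positivity is not available. We use contours and an induction on their size, in the spirit of Pirogov--Sinai theory \cite{PS}. For unbounded spins that theory rests on cluster expansions \cite{BW}. We replace these by the chain rule for entropy (cf.\ \cite{RR}).

The positive constants $c,C$ below depend only on $\kappa$, $m$ and $\delta$. We take $\beta$ large, and then $N$ large. Sides of squares are powers of two, at most $N/4$, unless they arise as neighborhoods. Condition (\ref{cond}) is assumed until the proof of iv).

We begin by writing the energy as a sum of non-negative local terms. For a plaquette, with links oriented counterclockwise, put
\[
q=\tfrac14\sum r_x^2,\qquad K=\tfrac12\sum|r_ye^{i\alpha_{xy}}-r_x|^2,\qquad J=-\sum r_xr_y\sin\alpha_{xy},\qquad W=F-h+hq,
\]
\begin{align}
\eps_p&=K-\kappa J+m^{-2}\Big[(F-h)^2+\tfrac{h^2}4\sum(r_x^4-2r_x^2)\Big]\nonumber\\
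&=K-\kappa(J+Fq)+m^{-2}\Big[W^2+\tfrac{h^2}4\sum(r_x^2-q)^2\Big].
\label{eps}
\end{align}
The circulations $J$ cancel when summed over the torus. Hence
\begin{equation}
E/T=\beta\sum_p(\eps_p-tF_p),\qquad t=\kappa\,(H/H_c-1).
\end{equation}
The next bound is a lattice counterpart of the continuum splitting in \cite{Bog,COS}.

{\bf Lemma 1.} $c\min(d_0,d_1)\le\eps_p\le C\min(d_0,d_1)$.

{\em Proof.} Number the corners by $j\in\mathbb Z_4$. Since $\sum\alpha\equiv F$ modulo $2\pi$, there are $z_j$ with $|z_j|=r_j$ and $\bar z_jz_{j+1}e^{-iF/4}=r_jr_{j+1}e^{-i\alpha_{j,j+1}}$. Expand $z_j=\sum_{k=0}^3c_ki^{jk}$ and put $\gamma_k=k\pi/2-F/4$. Then
\[
q=\sum|c_k|^2,\qquad K=\sum4(1-\cos\gamma_k)|c_k|^2,\qquad J+Fq-K=\sum R_k|c_k|^2,
\]
where $R_k=F+4(\sin\gamma_k+\cos\gamma_k-1)$. The function $\sin\gamma+\cos\gamma-1$ is less than $5/12$ and is at most the distance from $\gamma$ to $\frac\pi2\mathbb Z$. So $R_k\le F+\min(|F|,5/3)$. Note also that $h\le1/12$ by (\ref{cond}).

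For $F\le0$ this gives $R_k\le0$, and for $F\le-2$ it gives $R_k\le-|F|/6$. For $F\ge2$ it gives $R_k\le11F/6\le(2-h)(F-h)$. For $0<F<2$ put $u=F/4$. Then
\[
R_0=4(u-\sin u+\cos u-1),\quad R_2=4(u+\sin u-\cos u-1),\quad R_3=4(u-\sin u-\cos u-1)
\]
are negative. The remaining mode has $R_1\le2F\le(2-h)(F-h)_++4h$ and $4(1-\cos\gamma_1)\ge2$. In all cases, therefore,
\[
J+Fq\le(1+2h)K+(2-h)(F-h)_+\,q-\tfrac16|F|q\,{\bf 1}_{F\le-2}.
\]
Since $W^2/m^2\ge4hq(F-h)_+/m^2=2\kappa q(F-h)_+$, we obtain
\begin{equation}
\eps_p\ge(1-\kappa-\kappa^2m^2)K+\tfrac\kappa4W^2+\tfrac\kappa6|F|q\,{\bf 1}_{F\le-2}+\tfrac{h^2}{4m^2}\sum(r_x^2-q)^2 .
\label{bog}
\end{equation}
The coefficient of $K$ is positive by (\ref{cond}).

If $|F|\ge2$, then (\ref{bog}) gives $\eps_p\ge c(1+F^2+q^2)$, which suffices. If $|F|<2$, then $K\ge4(1-\cos\frac F4)q\ge cF^2q$, and there are two cases. For $q\le1/2$ we have $h^2q/4\le2(F^2+W^2)q\le C\eps_p$, so $d_0\le C\eps_p$. For $q>1/2$ we find in turn that $F^2$, $(1-q)^2$ and $\sum(r_x^2-1)^2$ are at most $C\eps_p$. Moreover $\sum\alpha^2\le CK$ if all $r_x\ge1/2$, and $\eps_p\ge c$ otherwise. So $d_1\le C\eps_p$.

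The first line of (\ref{eps}) gives $\eps_p\le Cd_0$ and $\eps_p\le C(1+d_1)$. Near $d_1=0$ the function $\eps_p$ is smooth and non-negative, and it vanishes at that point. Hence $\eps_p\le Cd_1$. $\square$

We next set up partition functions for regions of arbitrary shape. Let $\omega$ be the product probability measure with weights proportional to $re^{-r^2}dr$, $d\alpha$ and $e^{-|n|}$. Put $u_p=\eps_p-tF_p-(q_p+|n_p|)/\beta$. The Gibbs measure $\mu_t$ and the pressure $P=P_N(t)$ are given by
\[
d\mu_t=e^{-\beta\sum u_p-\beta PN^2}d\omega .
\]
We restrict to $|t|\le\theta$. Lemma 1 then gives
\begin{equation}
|u_p-\eps_p|\le C\theta(1+\eps_p),\qquad u_p\ge-C\theta .
\label{u}
\end{equation}

Take the configuration with $r=1$, $\alpha=n=0$, or one with $r=0$ and uniform flux $h+O(N^{-2})$. Integrating over a neighborhood of radius $1/\beta$ in $(r,e^{i\alpha},F)$ gives the first of the bounds
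\begin{equation}
P_N(t)\ge tf_\sigma-C\beta^{-1}\ln\beta,\qquad P_N(0)\le C/\beta,\qquad|P_N(t)|\le C\theta .
\label{crude}
\end{equation}
The second holds because $u_p\ge-C/\beta$ at $t=0$. The third follows from the first and (\ref{u}).

For a set $V$ of sites, let $\Pi(V)$ be the plaquettes with all corners in $V$, and $\partial V$ those with some but not all corners in $V$. The variables of $V$ are those on the sites, links and plaquettes contained in $V$. Put $U_V=\sum_{\Pi(V)}u_p$. Let $G_\sigma(V)$ be the sum over $p\in\partial V$ of those site and link terms of $d_\sigma(p)$ in (\ref{dist}) that belong to $V$. With a large constant $\Lambda=\Lambda(\kappa,m)$, define
\begin{equation}
z(V)=\frac1\beta\ln\int e^{-\beta U_V}d\omega,\qquad y_\sigma(V)=\frac1\beta\ln\int e^{-\beta[U_V+\Lambda G_\sigma(V)]}d\omega .
\end{equation}
The penalty $G_\sigma$ favors the state $\sigma$ at the boundary, which makes it cheap to join regions.

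Given a partition of $V$ into sets $V_i$, call a link or plaquette of $V$ a {\em seam} if it lies in no $V_i$. Two seam plaquettes are adjacent if they share a seam link. A component $\Sigma$ of seam plaquettes is {\em closed} if each of its seam links lies in two of its plaquettes.

{\bf Lemma 2.} {\em For either $\sigma$,}
\[
y_\sigma(V)\ge\sum_iy_\sigma(V_i)-C\theta\sum_i|\partial V_i|-C\sum_{\Sigma\ {\rm closed}}|\Sigma|^{-1}.
\]

{\em Proof.} Fix the variables of all $V_i$, and restrict the integral over the seam variables. For $\sigma=1$ require $|\alpha|\le1/\beta$ and $n_p=0$. Then $F_p^2\le4\sum_{\partial p}\alpha^2$ on seam plaquettes.

For $\sigma=0$ adjust the seam links along a spanning tree of each component. If the component is not closed, we can reach $\sum_{\partial p}\alpha\equiv h$ modulo $2\pi$ on all its plaquettes. If it is closed, its total flux is fixed modulo $2\pi$, and we spread the mismatch evenly, at most $\pi/|\Sigma|$ per plaquette. Allow each seam link to vary by $1/\beta$ on the circle. Choose the bounded integers $n_p$ that put $F_p$ within $4/\beta$ of its target.

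In both cases the restriction has $\omega$-probability at least $c/\beta$ per seam variable. On seam plaquettes $u_p\le Cd_\sigma(p)+C\theta$. For large $\Lambda$, the site and link terms that belong to the $V_i$, both here and in $\Lambda G_\sigma(V)$, are covered by $\sum_i\Lambda G_\sigma(V_i)$. The remaining terms are the stated errors. $\square$

Direct integration for a single site, and Lemma 2 for a tiling of the torus by squares $Q$ of side $L$, give
\begin{equation}
y_\sigma(\{x\})\ge-C\theta,\qquad y_\sigma(Q)\le PL^2+C\theta L .
\label{tile}
\end{equation}

Lower bounds come from trial states. Write $D$ for relative entropy. For a probability measure $\nu$ on the variables of a square $Q$, define its excess free energy
\[
{\cal X}(\nu)=\nu(U_Q)+\beta^{-1}D(\nu|\omega)+P|Q| .
\]
The Gibbs variational principle gives ${\cal X}(\nu)\ge P|Q|-z(Q)$, and similar bounds for restricted or penalized integrals. One good trial state on a square controls all shapes of comparable size.

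{\bf Lemma 3.} {\em Let $\nu$ live on a square $Q'$ of side $L'$. Suppose that ${\cal X}(\nu)\le C\eta L'$ and that $\nu(d_\sigma(p))\le C\eta$ for every $p\in\Pi(Q')$. If $Q$ is a square of side $L$ with $L'\le L\le4L'$, then}
\begin{equation}
y_\sigma(V)\ge P|V|-C\eta\,(|\partial V|+L)\qquad\text{\em for all }V\subset Q.
\label{lower}
\end{equation}

{\em Proof.} Assign each variable and each plaquette to its lower left site, and order the sites. The chain rule gives $D(\nu|\omega)=\sum_xD_x$, where $D_x$ is the conditional relative entropy of the variables at $x$ given the earlier ones. By convexity, the marginal on any $V'\subset Q'$ has relative entropy at most $\sum_{x\in V'}D_x$.

Let $b_x=D_x/\beta+\nu(u_{p(x)})$, omitting the last term if $p(x)\notin\Pi(Q')$. Then $\sum_{Q'}b_x={\cal X}(\nu)-P|Q'|$. The variational principle and (\ref{u}) give
\[
y_\sigma(V')\ge-\sum_{x\in V'}b_x-C\eta|\partial V'| .
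\]

Now cut $V$ into pieces $V_i$ along a grid of translates of $Q'$. We have $\sum|\partial V_i|\le C(|\partial V|+L)$. No seam component is closed, because one can follow a grid line until it leaves $\Pi(V)$. Apply Lemma 2 and average over the $L'^2$ positions of the grid. Each site of $V$ occupies each position in $Q'$ once, which gives (\ref{lower}). $\square$

The central step is a Peierls estimate. Let $z_{\rm mix}(Q)$ be $z(Q)$ with the integral restricted to mixed configurations.

{\bf Lemma 4.} {\em Suppose that (\ref{lower}) holds in a square $Q$ of side $L$ for both $\sigma$. Then $z(Q)\le PL^2+C\eta L$. If also $\eta L^2\ge1$, then $z_{\rm mix}(Q)\le PL^2-c\sqrt\eta\,L/\ell$.}

{\em Proof.} We first define contours. Put $\chi(x)=1$ if $r_x^2>1/2$, and $\chi(x)=0$ otherwise. Call $p\in\Pi(Q)$ {\em good} if $d_\sigma(p)<1/4$ for some $\sigma$. In that case $\chi=\sigma$ on its corners, $d_\sigma\le C\eps_p$ and $\eps_p\le C$. The other plaquettes of $\Pi(Q)$ are {\em bad}, and they have $\eps_p\ge c_0>0$. Write $\cE(X)=\sum_{p\in X}\eps_p$.

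Use the maximum norm for distances between sites and plaquette centers. Let $O$ be the set of plaquettes outside $\Pi(Q)$. Join bad plaquettes to each other, and to $O$, when their distance is at most $2\ell$. Let $\Gamma_0$ be the set of bad plaquettes connected to $O$. The other components $\Gamma$ are the {\em contours}. The {\em neighborhood} of $\Gamma$, or of $\Gamma_0\cup O$, consists of the sites of $Q$ at distance less than $2\ell$. It is connected and touches no other component.

The label $\chi$ jumps only across links all of whose plaquettes in $\Pi(Q)$ are bad. The jumps belonging to one contour $\Gamma$ therefore have zero curl. They form the gradient of a function $\chi_\Gamma$, which we take to vanish on the rim of $Q$. This function vanishes outside the bounding rectangle of $\Gamma$, and is constant on the neighborhood of every other component.

Call $\Gamma'$ {\em external} if $\chi_\Gamma=0$ on its neighborhood for all $\Gamma\ne\Gamma'$. If $\Gamma'$ is not external, its rectangle lies strictly inside that of another contour. So every rectangle lies in that of an external contour. Outside the external rectangles, $\chi$ equals $\chi-\sum_\Gamma\chi_\Gamma$.

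Let $X$ be the union of $\Gamma_0$ and any family of external contours, and put $\chi_X=\chi-\sum_{\Gamma\not\subset X}\chi_\Gamma$. This function equals $\chi$ on the neighborhood of $X\cup O$ and jumps only across links of $X$. In particular it takes values in $\{0,1\}$.

Apply the isoperimetric inequality in the square to $\chi_{\Gamma_0}$. It shows that for one value of $\sigma$
\[
\#\{x:\chi(x)\ne\sigma\}\le C\ell^2\Big(|\Gamma_0|^2+\sum_{\rm ext}|\Gamma|^2\Big).
\]
By Lemma 1, $d_\sigma\le C\eps_p$ if $\chi=\sigma$ on all corners of $p$, and $d_\sigma\le C(1+\eps_p)$ always. So every mixed configuration satisfies
\begin{equation}
\cE(\Pi(Q))\ge c\eta L^2\qquad\text{or}\qquad|\Gamma_0|^2+\sum_{\rm ext}|\Gamma|^2\ge M^2,\quad M=c\sqrt\eta\,L/\ell .
\label{alt}
\end{equation}

We next bound the weight $Z_X$ of a fixed set $X$. This is the integral of $e^{-\beta U_Q}$ over the configurations in which $X$ is a union of the above kind. Let $X_j$ be the plaquettes of $\Pi(Q)$ within distance $j$ of $X\cup O$. All plaquettes of $X_{2\ell}\setminus X$ are good, and $|X_{2\ell}|\le C\ell^2(|X|+L)$.

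Put $a_j=\cE(X_j)+\eta L$. Then $a_{2\ell}\le C\ell^2\eta^{-1}a_\ell$. Since $\ell\ge\ln^2\beta$, there is a $j$ with $\ell<j\le2\ell$ and
\begin{equation}
\cE(X_j\setminus X_{j-1})=a_j-a_{j-1}\le Ca_j/\ln\beta .
\label{slice}
\end{equation}
This choice of a low energy layer is De Giorgi's slicing device.

Let $S$ be the sites of $Q$ at distance less than $j$ from $X\cup O$, and let $V_\sigma=\{x\in Q\setminus S:\chi_X(x)=\sigma\}$. No plaquette touches both $V_0$ and $V_1$, and $\Pi(Q)$ is the disjoint union of $\Pi(V_0)$, $\Pi(V_1)$ and $X_j$. The plaquettes of $\partial V_\sigma$ lie in $X_j\setminus X_{j-1}$ and are good with label $\sigma$. Hence $|\partial V_\sigma|\le C(\ell|X|+L)$, and (\ref{slice}) gives $\sum_\sigma\Lambda G_\sigma(V_\sigma)\le a_j/4$. Using (\ref{u}),
\begin{equation}
U_Q\ge\sum_\sigma[U_{V_\sigma}+\Lambda G_\sigma(V_\sigma)]+\tfrac12c_0|X|-C\eta(|X|+L).
\label{cut}
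\end{equation}

Apply Lemma 2 to the partition of $Q$ into $V_0$, $V_1$ and the single sites of $S$. A seam component that contains a site of $S$ on the rim of $Q$ is not closed. So each closed component contains a full square of radius $j$ around a plaquette of $X$. There are at most $|X|$ such components, each of size at least $\ell^2$. With (\ref{crude}), (\ref{tile}) and (\ref{lower}) we find
\begin{align*}
y_\sigma(V_\sigma)&\le y_\sigma(Q)-y_\sigma(V_{1-\sigma})+C\eta(|X|+L)+C|X|/\ell^2\\
&\le P|V_\sigma|+C\eta L+C(\eta\ell+\ell^{-2})|X| .
\end{align*}
Given $X$, there are at most $\ell\,2^{4|X|+1}$ choices of $j$ and $\chi_X$. Sum over them and use (\ref{cut}). The integrals over $V_0$ and $V_1$ factorize, so
\begin{equation}
Z_X\le\exp\beta\,(PL^2+C\eta L-2\tau|X|),\qquad\tau=c_0/8 .
\label{peierls}
\end{equation}

It remains to sum over contours without paying a volume term for the small ones. Put $w(\Gamma)=\min(|\Gamma|,|\Gamma|^2/M)$ and ${\cal W}=|\Gamma_0|+\sum_{\rm ext}w(\Gamma)$. Expand $\prod_{\rm ext}[1+(e^{\beta\tau w(\Gamma)}-1)]$ into a sum over families of external contours, and apply (\ref{peierls}) to each term. This gives
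\[
\int e^{-\beta U_Q+\beta\tau{\cal W}}d\omega\le e^{\beta(PL^2+C\eta L)}\sum_{\Gamma_0}e^{-\beta\tau|\Gamma_0|}\prod_\Gamma\Big(1+\frac{\beta\tau|\Gamma|^2}{M}e^{-\beta\tau|\Gamma|}\Big),
\]
where $\Gamma_0$ and $\Gamma$ now run over all possible sets.

At most $(C\ell^2)^n$ joined sets of size $n$ contain a given plaquette. Each joined part of $\Gamma_0$ meets a collar of at most $C\ell L$ plaquettes. So the sum and the product together are at most $\exp[e^{-c\beta}(L+L^2/M)]\le e^L$. This proves the bound on $z(Q)$.

The second alternative in (\ref{alt}) implies ${\cal W}\ge M$, so its weight is at most $\exp\beta(PL^2+C\eta L-\tau M)$. By (\ref{u}) and (\ref{crude}), the first has weight at most $\exp\beta(PL^2-c\eta L^2)$. Since $\eta\ll\sqrt\eta/\ell$, the bound on $z_{\rm mix}$ follows when $\eta L^2\ge1$. $\square$

Thus an interface costs at least $c\sqrt\eta\,L/\ell$, while all errors are of order $\eta L$. This margin lets purity propagate from one scale to the next.

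Let $\mu$ be a translation invariant measure on the torus, and let $\mu_Q$ be its marginal on a square of side $L$. We have $\mu(\sum u_p)+D(\mu|\omega)/\beta=-PN^2+D(\mu|\mu_t)/\beta$. Relative entropy with respect to $\omega$ is non-negative and superadditive over a tiling. Together with (\ref{u}) and (\ref{crude}), this gives
\begin{equation}
{\cal X}(\mu_Q)\le C\theta L+\frac{L^2D(\mu|\mu_t)}{\beta N^2},\qquad\mu(\eps_p)\le C\theta+\frac{2D(\mu|\mu_t)}{\beta N^2}.
\label{marg}
\end{equation}
Let $\tilde y_\sigma(Q)$ denote $y_\sigma(Q)$ with the integral restricted to $\sum_{\Pi(Q)}d_\sigma\le4\eta|Q|$.

{\bf Lemma 5.} {\em Let $\mu$ be translation invariant, with $\delta\le\mu(F_p)/h\le1-\delta$ and $D(\mu|\mu_t)\le\beta\eta N^2/L_1$, where $\ell^3\le L_1\le N/4$. Let $Q$ have side $L$ with $4\le L\le L_1$, and let $Q'$ have side $L/2$. Then}
\begin{equation}
\mu(Q\text{ mixed})\le1/\ell,\qquad\mu(Q\text{ is $0$-pure})=\mu(F_p)/h+O(1/\ell),
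\label{pure}
\end{equation}
\begin{equation}
\tilde y_\sigma(Q')=P|Q'|+O(\eta L)\qquad(\sigma=0,1).
\label{both}
\end{equation}

{\em Proof.} By (\ref{marg}), $\mu(\eps_p)\le C\theta$, and ${\cal X}(\mu_Q)\le C\eta L$ at all scales $L\le L_1$. We prove by induction on $L$ that
\begin{equation}
\mu(Q\text{ mixed})\le1/\ell,\qquad z(Q')\le P|Q'|+\ell\eta L .
\label{ind}
\end{equation}
The second bound holds at $L=4$ by (\ref{u}) and (\ref{crude}). The first holds whenever $\eta L^2\le1$. Indeed, $\cE(\Pi(Q))\le c\eta L^2$ then forces all plaquettes to be good and $Q$ to be pure. By Markov's inequality this fails with probability at most $C\theta/\eta=C\ell^{-3}$.

Assume (\ref{ind}) at scale $L$. Let $w_0$, $w_1$, $w_{\rm mix}$ be the probabilities of the three disjoint types of $Q$. The mean flux of a $\sigma$-pure square is $f_\sigma+O(\sqrt\eta)$, and $|F_p|\le C(1+\eps_p)$. This gives (\ref{pure}), so $w_0,w_1\ge c$.

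Condition on the type of $Q$, and look at a translate of $Q'$ chosen uniformly inside $Q$. This defines measures $\nu_0,\nu_1,\nu_{\rm mix}$ with $\mu_{Q'}=\sum w_i\nu_i$. The averaging over translates gives $\nu_\sigma(d_\sigma(p))\le4\eta$ for every $p\in\Pi(Q')$. The entropy of mixing is at most $\ln3$, so
\[
\sum_iw_i\,{\cal X}(\nu_i)\le{\cal X}(\mu_{Q'})+\beta^{-1}\ln3\le C\eta L .
\]
Each term on the left is bounded below. By (\ref{tile}), ${\cal X}(\nu_\sigma)\ge-C\eta L$. By (\ref{ind}), $w_{\rm mix}{\cal X}(\nu_{\rm mix})\ge-\eta L$. Hence ${\cal X}(\nu_\sigma)\le C\eta L$ for both $\sigma$. The factors of $\ell$ in (\ref{ind}) have cancelled, so $C$ does not grow along the induction.

The measure $\nu_\sigma$ is supported where $\sum d_\sigma\le4\eta|Q'|$. The variational principle and (\ref{tile}) therefore give (\ref{both}).

If $2L\le L_1$, Lemmas 3 and 4 now apply to squares of sides $L$ and $2L$. At side $L$ they give the second bound of (\ref{ind}) for the next scale. At side $2L$ we may assume $\eta(2L)^2>1$. Split the marginal there into its mixed part, of weight $w$, and the rest. Then
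\[
C\eta L\ge w\,c\sqrt\eta\,L/\ell-C\eta L-\beta^{-1}\ln2 ,
\]
so $w\le C\ell\sqrt\eta\le1/\ell$. $\square$

We can now prove i). The function $P_N$ is smooth and convex, and $P_N'=\mu_t(F_p)$. By (\ref{crude}) there is a $t_N$ with $P_N'(t_N)=h/2$ and $|t_N|\le C\beta^{-1}\ln\beta\ll\theta$. Lemma 5 applies to $\mu=\mu_{t_N}$ with $L_1=N/4$.

Use (\ref{both}) on a square of side $N/8$. In the integral that defines $\tilde y_\sigma$ the flux per site is $f_\sigma+O(\sqrt\eta)$, so we know how it changes with $t$. Comparison with (\ref{tile}) on the torus of side $N'\in\{N/2,N,2N\}$ gives, for both $\sigma$ and $|t|\le\theta$,
\begin{equation}
P_{N'}(t)\ge P_N(t_N)+(t-t_N)f_\sigma-C\sqrt\eta\,|t-t_N|-C/N .
\label{kink}
\end{equation}
Apply this between the sides $N$ and $2N$ in both directions, with opposite values of $\sigma$, and add. The result is $|t_N-t_{2N}|\le C/N$. So $t_N$ has a limit $t_*$, which defines $H_*$.

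The pressure converges too. For any $|t|\le\theta$, the marginal of $\mu_t$ and (\ref{marg}) give $y_1(Q)\ge P_N|Q|-CN$ on a square of side $N/8$. With (\ref{tile}) this yields $|P_N-P_{2N}|\le C/N$.

Convexity and (\ref{kink}) with $N'=N$ now imply
\[
\limsup_N\langle F_p\rangle\le C\sqrt\eta\quad(t<t_*),\qquad\liminf_N\langle F_p\rangle\ge h-C\sqrt\eta\quad(t>t_*).
\]
So the limiting pressure has a kink. Considering which of $d_0,d_1$ is smaller, Lemma 1 gives the pointwise bounds
\[
d_1\le CF_p+C'(\eps_p+\sqrt{\eps_p}),\qquad d_0\le C(h-F_p)+C'(\eps_p+\sqrt{\eps_p}).
\]
Since $\langle\eps_p\rangle\le C\theta$, this proves i).

For ii) we use (\ref{both}) at $t=t_N$ on a square $Q'$ whose side $L$ is of order $\beta^{1/4}$. Here $\beta\eta L=o(L^2)$ and $\eta L^2\to0$. The restriction in $\tilde y_\sigma$ thus keeps every plaquette within $o(1)$ of the state $\sigma$. By Lemma 1, $\sum\eps_p+\Lambda G_\sigma$ equals $1+o(1)$ times its quadratic part, whose spectrum lies in a fixed interval $[c,C]$. The restriction has Gaussian probability tending to one, because $\beta\eta\to\infty$.

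For $\sigma=1$ the variables are $r-1$ and $\alpha$. The bulk quadratic form is $\sum[(\nabla r)^2+\kappa^2m^2(r-1)^2+\alpha^2+F^2/m^2]$.

For $\sigma=0$ the angles on a spanning tree combine with $r$ into a complex field $\psi$, up to a global phase. The other angles combine with the $n_p$ into independent real fluxes, with unit Jacobian. The bulk form is $(\psi,(-\Delta_F-\kappa h)\psi)+\sum(F-h)^2/m^2$, and we integrate over $\psi$ first.

Approximating the logarithm on $[c,C]$ by polynomials shows that boundary terms, and the $o(1)$ deviations of $F$ from $h$, change $\ln\det$ by $o(L^2)$. Each phase has three real Gaussian variables per site. So for both $\sigma$
\begin{equation}
\beta P_N(t_N)=\beta t_Nf_\sigma-\tfrac32\ln\beta+c_*-I_\sigma+o(1),
\label{loop}
\end{equation}
with the same constant $c_*$. Subtracting gives $\beta t_*=-s/h+o(1)$, which is the formula for $H_*$.

To see that $s>0$ we use a coherent state bound of Berezin--Lieb type \cite{BL}. Let $[\hat x,\hat p]=ih$. Words in $e^{\pm i\hat x}$ and $e^{\pm i\hat p}$ multiply like the hopping terms of $-\Delta_h$. Average the expectation of a word in a coherent state over the center $k\in[-\pi,\pi]^2$ of the state. Only closed paths survive, each with its flux phase. So the averaged spectral measure of $4-2\cos\hat x-2\cos\hat p$ is the density of states of $-\Delta_h$. At center $k$ the spectral measure has mean
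\begin{equation}
4-2e^{-h/4}(\cos k_1+\cos k_2)<\hat k^2+h .
\label{coh}
\end{equation}
Jensen's inequality gives $I_0\le\int\ln(\hat k^2+h)\,d^2k/(2\pi)^2$. Also $(\hat k^2+m^2)(\hat k^2+\kappa^2m^2)\ge(\hat k^2+2h)^2$. Hence $s>0$.

For the latent heat, note that $\Psi=\lim_N\beta P_N$ is jointly convex in $\beta$ and $\beta t$. Let $(-\bar\eps,f)$ be any subgradient at the transition. By i), $f$ ranges over an interval from $o(1)$ to $h+o(1)$. Evaluate the supporting plane at the transition point with inverse temperature $\xi\beta$. By (\ref{loop}),
\[
-\tfrac32\ln\xi\ge-(\xi-1)\beta\bar\eps+o(1).
\]
Taking $\xi$ close to $1$ on either side shows that $\beta\bar\eps\to3/2$ uniformly. The one-sided derivatives of $\Psi$ in $\beta$ at fixed $t=t_*$ are the extreme values of $-\bar\eps+t_*f$. They differ by $(s+o(1))/\beta$. Multiplying by $v^2/2$ gives the energy jump in ii).

To prove iii) we show that the prescribed charge has at most a surface cost:
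\begin{equation}
\mu_{t_N}\Big(\sum n_p=\rho N^2\Big)\ge e^{-C\beta N}.
\label{canon}
\end{equation}
For each side $L\le N/8$ and each $\sigma$, restrict $\tilde y_\sigma$ further to the unit interval of total flux that has the largest weight. By (\ref{both}) the result is at least $PL^2-CL$. Call the midpoint of this interval, minus $2\pi\rho L^2$, the surplus of the square. For $L\ge L_0$, a constant, the surplus lies in $[cL^2,L^2]$ if $\sigma=0$ and in $[-L^2,-cL^2]$ if $\sigma=1$.

Fix a large constant $n_0$ and tile the torus by a bounded number, greater than $n_0$, of equal squares. Split $n_0$ of them into quarters, split $n_0$ of the quarters again, and continue down to side $L_0$. The total perimeter is at most $CN$.

Assign phases to the squares in order of decreasing size, always choosing the surplus opposite in sign to the running total. There are at least $3n_0$ squares of each size below the largest. So, by induction, the total is at most $L^2$ in absolute value after the squares of side $L$. At the end it is bounded by a constant.

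For any values of the seam links, the net charge with $n_p=0$ on the seams then differs from $\rho N^2$ by $O(N)$. There are at least $N$ seam plaquettes, so bounded values of $n_p$ on them fix the charge exactly. Each has $u_p\le C+C\sum r_x^4$, where the coefficient of $r_x^4$ depends only on $\kappa$ and $m$. For large $\Lambda$ these terms are covered by the penalties, up to a constant per plaquette. This proves (\ref{canon}).

The conditioned measure $\mu$ is translation invariant and does not depend on $H$. By (\ref{canon}), $D(\mu|\mu_{t_N})\le C\beta N$. Lemma 5 with $L_1=N/\beta$ gives iii).

Finally let $\kappa\ge1$. Taking $k$ near zero in (\ref{coh}) shows that $-\Delta_h$ has spectrum below $h\le\kappa h$. So some finitely supported $\psi$ has $(\psi,(-\Delta_h-\kappa h)\psi)<0$. Place well separated copies of a small multiple of $\psi$, at positive density, in a uniform flux $h+O(N^{-2})$. This gives $\sum\eps_p\le-cN^2$. Integrating over a neighborhood of fixed radius yields $P_N\ge c-C|t|-C/\beta$.

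On the other hand, put $d=\min(d_0,d_1)$. For every $\kappa$ we have $|\eps_p|\le C(\sqrt d+d)$. Relative entropy is non-negative, so
\[
P_N\le-\langle u_p\rangle\le C\big(\langle d\rangle^{1/2}+\langle d\rangle\big)+C(|t|+1/\beta)(1+\langle d\rangle).
\]
For small $|t|$ and $T$ the two bounds force $\langle d\rangle\ge c$. This proves iv).

In conclusion, the mechanism proposed in \cite{BS} holds in the full 2D lattice theory once vortices are supplied by a field or a net charge. At every type-I coupling the vortex density is a discontinuous, gauge invariant disorder parameter, the transition has a latent heat, and vortices form macroscopic clusters. At low temperature this coexistence stops exactly at $\kappa=1$.

Two questions are not decided here. Our temperature range depends on the lattice spacing, so the continuum limit at fixed $T$ requires further estimates. We also do not determine whether the line $H_*(T)$ continues to $H=0$, where it would meet the transition simulated in \cite{BS}. For weak type-I it may end earlier. In 3D, simulations indicate that the zero field transition ceases to be first order at $\kappa\simeq0.76$ \cite{MHS}.

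\begin{thebibliography}{99}
\bibitem{KT} J.~M. Kosterlitz and D.~J. Thouless, J. Phys. C {\bf 6}, 1181 (1973); J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{BS} L.~M.~A. Bettencourt and G.~J. Stephens, cond-mat/0108125.
\bibitem{HLM} B.~I. Halperin, T.~C. Lubensky and S.-K. Ma, Phys. Rev. Lett. {\bf 32}, 292 (1974).
\bibitem{GL} V.~L. Ginzburg and L.~D. Landau, Zh. Eksp. Teor. Fiz. {\bf 20}, 1064 (1950).
\bibitem{Bog} E.~B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{COS} S. Conti, F. Otto and S. Serfaty, arXiv:1507.00836, Sec.~2.
\bibitem{KLNRR} K. Kajantie, M. Laine, T. Neuhaus, A. Rajantie and K. Rummukainen, hep-lat/9906028.
\bibitem{BFS} D. Brydges, J. Fr\"ohlich and E. Seiler, Ann. Phys. {\bf 121}, 227 (1979), and sequels; N. Barashkov, A. Chandra, I. Chevyrev, A. Koller and A. Mohamed, arXiv:2609.21972.
\bibitem{KKLPR} K. Kajantie {\em et al.}, hep-ph/9803367.
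\bibitem{PS} S.~A. Pirogov and Ya.~G. Sinai, Theor. Math. Phys. {\bf 25}, 1185 (1975); M. Zahradn\'{\i}k, Commun. Math. Phys. {\bf 93}, 559 (1984).
\bibitem{BW} C. Borgs and R. Waxler, Commun. Math. Phys. {\bf 126}, 291 (1989).
\bibitem{RR} D.~W. Robinson and D. Ruelle, Commun. Math. Phys. {\bf 5}, 288 (1967).
\bibitem{BL} F.~A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972); E.~H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{MHS} S. Mo, J. Hove and A. Sudb\o, Phys. Rev. B {\bf 65}, 104501 (2002). Their Ginzburg--Landau parameter is $\kappa/\sqrt2$.
\end{thebibliography}

\end{document}
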